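\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{qst}[theorem]{Question}
\newtheorem*{theoremx}{Theorem}
\newtheorem{thmlit}{Theorem}
\renewcommand{\thethmlit}{\Alph{thmlit}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{cont}[theorem]{Context}
\newtheorem{disc}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\de}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\Th}{\operatorname{Th}}
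\newcommand{\rstr}{\upharpoonright}
\newcommand{\ind}[1]{\mathrel{\perp_{#1}}}

\begin{document}

\title[The ultrapower characterization of simple theories]{A short proof of the ultrapower characterization of simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been known since the 1970s that stability can be read off from the saturation of regular ultrapowers. Malliaris and Shelah proved that, given a supercompact cardinal, so can simplicity: some regular ultrafilter saturates the simple theories and no others. We give a short proof of their theorem, for all the cardinals it covers, from textbook facts. The model theory is reduced to one lemma, in which a type is built by a greedy recursion along a chain of models. This lemma replaces the coloring and amalgamation arguments of the earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

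\section{Introduction}

\subsection{Background}
An ultrafilter $\de$ on $\lambda$ is \emph{regular} if there are sets $X_\alpha\in\de$, $\alpha<\lambda$, such that each $t<\lambda$ lies in $X_\alpha$ for only finitely many $\alpha$. Keisler \cite{Ke} showed that for such $\de$, and $M$ in a countable signature, the $\lambda^+$-saturation of $M^\lambda/\de$ depends only on $\Th(M)$. When it holds, $\de$ is said to \emph{saturate} this theory. In Keisler's order, $T'\trianglelefteq T$ means that every regular ultrafilter which saturates $T$ also saturates $T'$.

Shelah \cite[Chapter VI]{Sh:c} proved that the stable theories form an initial segment of this order. Malliaris and Shelah \cite{MS16} proved the same for the simple theories, assuming a supercompact cardinal. They show that simple theories have a coloring property, explicit simplicity, and they construct optimal ultrafilters on certain Boolean algebras. A long argument then turns colorings into multiplicative refinements, and the separation of variables theorem of \cite{MS13} yields an ultrafilter on $\lambda$.

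The closest later work is Ulrich's. The paper \cite{U1} streamlines explicit simplicity and the saturation argument, in order to treat low theories in ZFC. It retains the closure operations, the trees of independent models, and the density arguments for detecting collisions. The paper \cite{U3} treats these constructions uniformly, using forcing iterations, the Boolean-valued models of \cite{U2}, and coloring properties in generic extensions, which come from \cite{SU}.

\subsection{Results}
We prove the following.

\begin{theoremx}[Ultrapower characterization, Theorem \ref{t:main} below]
Let $\sigma$ be an uncountable supercompact cardinal, $\sigma\le\mu=\mu^{<\sigma}$, and $\lambda=\mu^+$. There is a regular ultrafilter $\de$ on $\lambda$ such that, for every model $M$ in a signature of size $<\sigma$, the ultrapower $M^\lambda/\de$ is $\lambda^+$-saturated if and only if $\Th(M)$ is simple.
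\end{theoremx}

The main theorem of \cite[\S8]{MS16} is stated for suitable tuples $(\lambda,\mu,\theta,\sigma)$ with $\sigma$ supercompact and $\lambda=\mu^+$. Suitability includes $\sigma\le\theta\le\mu=\mu^{<\theta}$, so every such tuple is covered here. So is the extension from countable signatures to those of size $<\sigma$, which is remarked on there. We do not discuss the other results of \cite{MS16}, which concern explicit simplicity and optimal or perfect ultrafilters for their own sake.

The proof quotes no result of \cite{MS13,MS16,SU,U1,U2,U3}. The classical facts it does use are stated in \S\ref{s:basic}.

\subsection{Relation to earlier proofs}
Several ideas are borrowed. The completion of our forcing is the Boolean algebra of \cite{MS16} with $\theta=\sigma$. Lemma \ref{l:U} is a forcing version of the existence and separation of variables theorems of \cite{MS13}, and we prove it by Kunen's method \cite{Ku72}. Building one condition for each small set and averaging by a normal measure comes from \cite[\S5]{MS16}, as does the shape of the omitted type. Doing the model theory in a generic extension follows Ulrich \cite{U3}. Labelling types by small partial functions appears in \cite{U1,SU}.

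The main new point is the proof of Lemma \ref{l:code}. Earlier proofs label fragments of types, and then show that fragments with compatible labels form a tree which can be amalgamated. We instead define a consistent type outright from an arbitrary function, and check that any one fragment can be steered into it. No two fragments are ever compared. On the set-theoretic side, one prediction lemma, \ref{l:q}, replaces optimality and serves both halves of the theorem. The non-simple case also no longer needs the dichotomy between $TP_1$ and $TP_2$.

\section{Overview and preparation}

\subsection{Overview}
We use a forcing $\PP$ which adds many functions $g_\xi:\lambda\to\mu$. It carries a name $\dot U$ for an ultrafilter whose ultrapowers realize types for every theory. The ultrafilter $\de$ lives in the ground model. It is the limit, along a normal measure, of what certain conditions $q_z$ force about $\dot U$.

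Let $p=\{\varphi_\alpha:\alpha<\lambda\}$ be a type in $M^\lambda/\de$. Almost every $q_z$ forces that the part of $p$ indexed by $z\cap\lambda$ looks the same modulo $\dot U$ as modulo $\de$. So to realize $p$, we need a single name for a consistent type which almost every $q_z$ forces to contain that part. For a simple theory, we read such a type off one of the $g_\xi$. For a non-simple theory, the chain condition of $\PP$ shows that for some $p$ there is no such name.

\subsection{The role of the large cardinal}
Lemmas \ref{l:code}, \ref{l:U} and \ref{l:q} need only that $\sigma$ is regular and uncountable. Supercompactness supplies one normal measure on $[2^\lambda]^{<\sigma}$, which first appears in Definition \ref{d:D}.

\subsection{Structure of the paper}
Section \ref{s:code} proves the lemma on simple theories, and \S\ref{s:exist} constructs $\de$. Sections \ref{s:nonsimple} and \ref{s:simple} prove non-saturation and saturation. They are combined in \S\ref{s:main}.

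\subsection{Basic definitions}\label{s:basic}

\begin{conv}\label{c:card}
Except in \S\ref{s:code}, $\sigma$ is an uncountable supercompact cardinal, $\sigma\le\mu=\mu^{<\sigma}$, $\lambda=\mu^+$ and $\chi=2^\lambda$. Thus $\lambda^{<\sigma}=\lambda$, $\chi^\lambda=\chi$ and $\operatorname{cf}(\chi)>\lambda$. Throughout, \emph{small} means of size $<\sigma$. Theories are complete and signatures are small.
\end{conv}

\begin{defn}
Let $k<\omega$. A formula $\varphi(\bar x,\bar v)$ has the \emph{$k$-tree property} in $T$ if some model of $T$ has tuples $\bar a_\eta$, $\eta\in{}^{<\omega}\omega$, such that each set $\{\varphi(\bar x,\bar a_{\eta^\frown i}):i<\omega\}$ is $k$-inconsistent, while the instances along each branch are consistent. $T$ is \emph{simple} if no formula has the $k$-tree property for any $k$.
\end{defn}

We write $A\ind{C}B$ if $\tp(\bar a/BC)$ does not fork over $C$ for any finite $\bar a$ from $A$. By definition, forking has finite character, and a set of formulas which does not fork over $C$ is consistent and does not fork over any larger set.

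\begin{thmlit}[Shelah, Kim, Kim--Pillay \cite{Sh80,Kim,KP}; see \cite{GIL}]\label{t:simple}
Let $T$ be simple.
\begin{enumerate}
\item A formula forks over a set if and only if it divides over that set.
\item \emph{(Local character)} A complete type over $B$ in finitely many variables does not fork over some subset of $B$ of size $\le|T|$.
\item \emph{(Extension)} A partial type over $B$ which does not fork over $C\subseteq B$ extends to a complete type over $B$ which does not fork over $C$.
\item \emph{(Transitivity)} If $C\subseteq L\subseteq B$, $p\in S(B)$ does not fork over $L$, and $p\rstr L$ does not fork over $C$, then $p$ does not fork over $C$.
\item \emph{(Independence theorem)} Let $L$ be a model, $L\subseteq A\cap B$, and $A\ind{L}B$. If $p_1\in S(A)$ and $p_2\in S(B)$ agree on $L$ and do not fork over $L$, then $p_1\cup p_2$ does not fork over $L$.
\end{enumerate}
\end{thmlit}

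\begin{obs}\label{o:abs}
A simple theory $T$ remains simple in any generic extension. Whether $\varphi(x,\bar a)$ forks over a (possibly infinite) tuple $\bar c$ depends only on $\varphi$ and $\tp(\bar a\bar c)$, and the answer is the same in the extension.
\end{obs}

\begin{proof}
That $\varphi$ has the $k$-tree property says that a certain set of formulas is consistent with $T$. That $\varphi(x,\bar a)$ divides over $\bar c$ says that, for some $k$, it is consistent that each $\bar v_i\bar w$, $i<\omega$, satisfies $\tp(\bar a\bar c)$ while $\{\varphi(x,\bar v_i):i<\omega\}$ is $k$-inconsistent. Consistency is absolute.
\end{proof}

\begin{thmlit}[Keisler \cite{Ke}]\label{t:keisler}
Let $\de$ be a regular ultrafilter on $\lambda$, and let $M\equiv M'$ have countable signature. If one of $M^\lambda/\de$ and $(M')^\lambda/\de$ is $\lambda^+$-saturated, so is the other.
\end{thmlit}

\begin{thmlit}[Engelking--Kar\l owicz \cite{EK}]\label{t:ek}
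For any set $J$ of size $\lambda$ there are functions $h_\zeta:\lambda\to J$, $\zeta<\chi$, such that for every finite partial function $s$ from $\chi$ to $J$,
\[ [s]:=\{t<\lambda: h_\zeta(t)=s(\zeta)\text{ for all }\zeta\in\dom(s)\}\ne\emptyset. \]
\end{thmlit}

\begin{conv}[The measure]\label{c:measure}
By supercompactness, fix a $\sigma$-complete ultrafilter $\ee$ on $[\chi]^{<\sigma}$ which is fine and normal. ``Almost all $z$'' refers to $\ee$. \emph{Fine} means that each $\xi<\chi$ belongs to almost all $z$. \emph{Normal} means that if $Y_\xi\in\ee$ for $\xi<\chi$, then almost all $z$ lie in $\bigcap_{\xi\in z}Y_\xi$. Applying this $n$ times for each $n<\omega$, we get: if $Y_u\in\ee$ for every finite $u\subseteq\lambda$, then almost all $z$ lie in $Y_u$ for every finite $u\subseteq z\cap\lambda$.
\end{conv}

\begin{defn}[The forcing]
Let $\PP$ be the set of small partial functions from $\chi\times\lambda$ to $\mu$, larger functions being stronger. We call $\{\xi\}\times\lambda$ \emph{row $\xi$}, and let $\dot g_\xi$ name the generic function $\lambda\to\mu$ added on that row. Let $Q$ be the set of small partial functions from $\lambda$ to $\mu$. When no condition is mentioned, ``forced'' means forced by every condition.
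\end{defn}

\begin{fact}[{see \cite[Chapter VII]{Ku80}}]\label{f:force}
$\PP$ is closed under unions of small chains, and since $\mu^{<\sigma}=\mu$, its antichains have size $\le\mu$. Hence a generic extension $V[G]$ has no new sequences of length $<\sigma$ from $V$. In $V[G]$, $\sigma$ is regular and uncountable, $|\mu|^{<\sigma}=|\mu|$, and $\lambda=|\mu|^+$.
\end{fact}

We use the maximal principle freely: if an object with a given property is forced to exist, then some name is forced to have that property.

The symbols $\mcp(\lambda)$ and $M^\lambda$ always denote the sets computed in $V$. If $U\in V[G]$ is an ultrafilter of the Boolean algebra $\mcp(\lambda)$, then $M^\lambda/U$ is defined as usual. \L o\'s's theorem holds for it, since witnesses can be chosen in $V$. We identify $M$ with its diagonal image.

\section{Coding nonforking types}\label{s:code}

The lemma of this section will be applied in $V[G]$, where $\mu$ need not be a cardinal.

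\begin{cont}\label{c:code}
In this section $\sigma$ is regular and uncountable, $\mu\ge\sigma$ is an ordinal with $|\mu|^{<\sigma}=|\mu|$, $\lambda=|\mu|^+$, and $T$ is simple with $|T|<\sigma$.
\end{cont}

\begin{lemma}\label{l:code}
Let $N\models T$ have size $\le\lambda$, and let $C\subseteq N$ be small. One can assign to each $g:\lambda\to\mu$ a consistent partial type $p_g(x)$ over $N$ so that the following holds. For every small partial type $r(x)$ over $N$ which does not fork over $C$, there is a small partial function $f$ from $\lambda$ to $\mu$ such that
\[ r\subseteq p_g\quad\text{whenever}\quad f\subseteq g. \]
We call such an $f$ a \emph{code} for $r$.
\end{lemma}

\begin{proof}
Write $N$ as the union of a continuous, weakly increasing elementary chain $\langle N_\gamma:\gamma<\lambda\rangle$ of models of size $\le|\mu|$, where $N_0\supseteq C$ is small. For each $\gamma$, list the small sets of formulas in $x$ over $N_{\gamma+1}$ as $\langle r_{\gamma,\epsilon}:\epsilon<\mu\rangle$. Given $g$, let $p^0=\emptyset$, take unions at limits, and let
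\[
p^{\gamma+1}=\begin{cases}
p^\gamma\cup r_{\gamma,g(\gamma)}&\text{if this set does not fork over }N_0,\\
p^\gamma&\text{otherwise.}
\end{cases}
\]
Each $p^\gamma$ is a partial type over $N_\gamma$ which does not fork over $N_0$. So $p_g=\bigcup_{\gamma<\lambda}p^\gamma$ is consistent.

Now let $r$ be given. The \emph{level} of $a\in N$ is the least $\gamma$ with $a\in N_{\gamma+1}$, and $\lv(K)$ is the set of levels of elements of $K$. We first find a small $K\subseteq N$, containing $N_0$ and the parameters of $r$, such that
\begin{equation}\label{e:closed}
K\cap N_\gamma\preceq N\quad\text{and}\quad K\ind{K\cap N_\gamma}N_\gamma\qquad\text{for all }\gamma\in\lv(K).
\end{equation}
Let $K_0$ consist of $N_0$ and the parameters of $r$. Suppose $K_n$ is small and $\gamma\in\lv(K_n)$. Local character, applied to each finite tuple from $K_n$, gives a small $L_{n,\gamma}\preceq N_\gamma$ with $K_n\cap N_\gamma\subseteq L_{n,\gamma}$ and $K_n\ind{L_{n,\gamma}}N_\gamma$. Add all these $L_{n,\gamma}$ to $K_n$ to get $K_{n+1}$, and let $K=\bigcup_{n<\omega}K_n$. For $\gamma\in\lv(K)$, the set $K\cap N_\gamma$ is the increasing union of the $L_{n,\gamma}$ for large $n$. This gives \eqref{e:closed}.

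Extend $r$ to some $r^*\in S(K)$ which does not fork over $N_0$. Define $f$ on $\lv(K)$ so that
\[ r_{\gamma,f(\gamma)}=r^*\rstr(K\cap N_{\gamma+1}). \]
The union of these sets is $r^*$. So, given $g\supseteq f$, it is enough to prove by induction on $\gamma\in\lv(K)$ that $r_{\gamma,f(\gamma)}\subseteq p^{\gamma+1}$.

The least member of $\lv(K)$ is $0$, and there the assertion holds because $p^0=\emptyset$. Let $\gamma>0$, and put $L=K\cap N_\gamma$. By continuity of the chain, every element of $L$ has level $<\gamma$. Thus $r^*\rstr L\subseteq p^\gamma$, by the inductive hypothesis. Extend $p^\gamma$ to some $p'\in S(N_\gamma)$ which does not fork over $N_0$. The complete types $p'$ and $r_{\gamma,f(\gamma)}$ agree on $L$, and neither forks over $L\supseteq N_0$. By \eqref{e:closed} and the independence theorem, their union does not fork over $L$. It contains the complete type $r^*\rstr L$, so by extension and transitivity it does not fork over $N_0$. Hence the first case in the definition of $p^{\gamma+1}$ applies.
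\end{proof}

\begin{disc}
At stages outside $\lv(K)$, the recursion may accept formulas which have nothing to do with $r$. We never need to know what they are, since the independence theorem applies to any nonforking extension of $r^*\rstr L$ to $N_\gamma$. This is why no coherence between different sets $K$ has to be arranged.
\end{disc}

\section{Existence of the ultrafilter}\label{s:exist}

We return to Convention \ref{c:card}. The ultrafilter has two ingredients, which are constructed independently. In the first, note that the realization $\bar c$ does not depend on the generic filter.

\begin{lemma}\label{l:U}
There is a name $\dot U$ for an ultrafilter of $\mcp(\lambda)$ with the following property. Suppose we are given, in $V$, a model $M$, formulas $\varphi_\alpha(\bar x,\bar a_\alpha)$, $\alpha<\lambda$, with $\bar x$ finite and parameters from $M^\lambda$, and a name $\dot X$ for a subset of $\lambda$. If
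\[ \{\varphi_\alpha(\bar x,\bar a_\alpha/\dot U):\alpha\in\dot X\} \]
is forced to be finitely satisfiable in $M^\lambda/\dot U$, then there is $\bar c$ from $M^\lambda$ such that $\bar c/\dot U$ is forced to realize it.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t:ek} with $J=[\lambda]^{<\aleph_0}$. For $Z\subseteq\chi$, call a filter $F$ of $\mcp(\lambda)$ \emph{free off $Z$} if each member of $F$ meets each $[s]$ with $\dom(s)\cap Z=\emptyset$. Such a filter is proper, and $\{\lambda\}$ is free off $\emptyset$. Freeness is preserved by enlarging $Z$ and by unions of chains of filters. In $V[G]$, a filter $F$ which is free off $Z$ can be extended in two ways.

\smallskip
(i) \emph{For any $A\in\mcp(\lambda)$, we can add $A$ or its complement to $F$ and keep freeness, after adding finitely many elements to $Z$.}

If adding $A$ destroys freeness off $Z$, then $B\cap A\cap[s]=\emptyset$ for some $B\in F$ and some $s$ with $\dom(s)\cap Z=\emptyset$. Whenever $B'\in F$ and $\dom(s')$ avoids $Z\cup\dom(s)$, the set $B\cap B'\cap[s\cup s']$ is nonempty and disjoint from $A$. So adding $\lambda\setminus A$ gives a filter free off $Z\cup\dom(s)$.

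\smallskip
(ii) \emph{Let $\zeta\notin Z$ and $X\subseteq\lambda$. Let $\langle A_u:u\in J\rangle\in V$ be a sequence of subsets of $\lambda$, with $A_u\in F$ for all finite $u\subseteq X$. Then adding to $F$ the sets}
\[ B_\alpha=\{t<\lambda:\alpha\in h_\zeta(t)\text{ and }t\in A_{h_\zeta(t)}\},\qquad\alpha\in X, \]
\emph{gives a filter free off $Z\cup\{\zeta\}$.}

Indeed, let $B\in F$, let $u\subseteq X$ be finite, and let $\dom(s)$ avoid $Z\cup\{\zeta\}$. Then $B\cap[s]\cap\bigcap_{\alpha\in u}B_\alpha$ contains the nonempty set $B\cap A_u\cap[s\cup\{(\zeta,u)\}]$.

\smallskip
Now work in $V$. By the chain condition there are, up to forced equality, only $\chi$ names for subsets of $\lambda$. So we can list in order type $\chi$ all pairs $(\langle A_u:u\in J\rangle,\dot X)$ with $A_u\subseteq\lambda$. We construct increasing sets $Z_i\in V$ with $|Z_i|\le|i|+\lambda$, and names $\dot F_i$ for an increasing chain of filters, $i<\chi$, such that $\dot F_i$ is forced to be free off $Z_i$. Start with $\emptyset$ and $\{\lambda\}$, and take unions at limits.

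At step $i$, consider the $i$th pair. By $\lambda$ applications of (i) in the extension, there is a name $\dot F$ for a filter which extends $\dot F_i$, contains each $A_u$ or its complement, and is free off $Z_i\cup\dot Z$, where $\dot Z$ names a set of size $\le\lambda$. By the chain condition, $\dot Z$ is forced to lie inside some $Z\in V$ of size $\le\lambda$. Choose $\zeta\in\chi\setminus(Z_i\cup Z)$, and let $Z_{i+1}=Z_i\cup Z\cup\{\zeta\}$. Let $\dot F_{i+1}$ name the filter obtained from $\dot F$ by (ii) if $A_u\in\dot F$ for all finite $u\subseteq\dot X$, and $\dot F$ itself otherwise.

Let $\dot U$ name the union of the $\dot F_i$. Every set in $\mcp(\lambda)$ occurs as some $A_u$, so $\dot U$ is forced to be an ultrafilter. Given the data in the statement, let
\[ A_u=\Big\{t<\lambda:M\models\exists\bar x\bigwedge_{\alpha\in u}\varphi_\alpha(\bar x,\bar a_\alpha(t))\Big\}, \]
and consider the step, with its $\dot F$ and $\zeta$, which treated $(\langle A_u:u\in J\rangle,\dot X)$. It is forced that for all finite $u\subseteq\dot X$ the set $A_u$ is in $\dot U$, and hence in $\dot F$. So it is forced that $B_\alpha\in\dot U$ for all $\alpha\in\dot X$. If $t\in A_{h_\zeta(t)}$, let $\bar c(t)$ be a witness to this, and otherwise let $\bar c(t)$ be arbitrary. Then $M\models\varphi_\alpha(\bar c(t),\bar a_\alpha(t))$ for all $t\in B_\alpha$, so $\bar c$ is as required.
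\end{proof}

\begin{lemma}[Prediction]\label{l:q}
There are conditions $q_z\in\PP$, $z\in[\chi]^{<\sigma}$, with the following property. For every family $\langle\dot f_y:y\in[\lambda]^{<\sigma}\rangle$ of names for elements of $Q$ there is $\xi<\chi$ such that, whenever $\xi\in z$,
\[ q_z\text{ decides the value of }\dot f_{z\cap\lambda},\quad\text{and}\quad q_z\Vdash\dot f_{z\cap\lambda}\subseteq\dot g_\xi. \]
\end{lemma}

\begin{proof}
We may take each name to be a maximal antichain with an element of $Q$ attached to each member. Then there are $\chi$ families. The antichains of any one family use at most $\lambda$ rows, hence a bounded set of rows. Every final segment of $\chi$ has size $\chi$, so we can recursively assign distinct rows to the families, each lying above all the rows which its family uses.

Fix $z$. Build $q_z$ from the empty condition by going through the $\xi\in z$ in increasing order, taking unions at limits and at the end. On reaching $\xi$, the current condition will use only rows below $\xi$. If $\xi$ is assigned to no family, do nothing. If it is assigned to $\langle\dot f_y\rangle$, adjoin a compatible member of the antichain of $\dot f_{z\cap\lambda}$. The result decides a value $f$ for $\dot f_{z\cap\lambda}$, and still uses only rows below $\xi$. Now copy $f$ into row $\xi$. As there are fewer than $\sigma$ steps, $q_z$ is a condition.
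\end{proof}

\begin{defn}\label{d:D}
Fix $\dot U$ and the $q_z$ as in Lemmas \ref{l:U} and \ref{l:q}. Let
\[ \de=\{A\subseteq\lambda: q_z\Vdash A\in\dot U\text{ for almost all }z\}. \]
\end{defn}

\begin{claim}\label{c:reg}
$\de$ is a regular ultrafilter on $\lambda$.
\end{claim}

\begin{proof}
It is a proper filter, because $\ee$ is one and $\dot U$ is forced to be one. Given $A\subseteq\lambda$, let $\dot f$ name $\{(0,0)\}$ if $A\in\dot U$, and $\emptyset$ otherwise. By fineness and Lemma \ref{l:q} for the constant family $\dot f_y=\dot f$, almost all $q_z$ decide whether $A\in\dot U$. So $A$ or its complement is in $\de$.

Next apply Lemma \ref{l:U} to $M=([\lambda]^{<\aleph_0},\subseteq)$, the formulas $\{\alpha\}\subseteq x$, and $X=\lambda$. We get $c:\lambda\to[\lambda]^{<\aleph_0}$ such that each set $X_\alpha=\{t:\alpha\in c(t)\}$ is forced to be in $\dot U$. These sets belong to $\de$ and witness regularity.
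\end{proof}

\begin{claim}[Transfer]\label{c:transfer}
Let $\bar a_\alpha$, $\alpha<\lambda$, be finite tuples from $M^\lambda$. For almost all $z$, the condition $q_z$ forces that
\[ \tp\big(\langle\bar a_\alpha/\dot U:\alpha\in z\cap\lambda\rangle\big)=\tp\big(\langle\bar a_\alpha/\de:\alpha\in z\cap\lambda\rangle\big). \]
\end{claim}

\begin{proof}
Fix a finite $u\subseteq\lambda$. By \L o\'s's theorem and the definition of $\de$, each formula true of $\langle\bar a_\alpha/\de:\alpha\in u\rangle$ is forced by almost all $q_z$ to be true of $\langle\bar a_\alpha/\dot U:\alpha\in u\rangle$. There are fewer than $\sigma$ formulas, so a single set $Y_u\in\ee$ works for all of them. Now use normality, as in Convention \ref{c:measure}.
\end{proof}

\section{Ultrapower types in non-simple theories}\label{s:nonsimple}

\begin{theorem}\label{t:nonsat}
If $\Th(M)$ is not simple, then $M^\lambda/\de$ is not $\lambda^+$-saturated.
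\end{theorem}

\begin{proof}
Let $\varphi(\bar x,\bar v)$ have the $k$-tree property. Saturation passes to reducts, so we may assume the signature is finite. By compactness, some model of $\Th(M)$ has tuples $\bar a_{y,\alpha}$, for $\alpha<\lambda$ and $y\in[\alpha]^{<\sigma}$, such that for every small $y\subseteq\lambda$:
\begin{enumerate}
\item[(a)] $\{\varphi(\bar x,\bar a_{y,\alpha}):y\subseteq\alpha<\lambda\}$ is $k$-inconsistent;
\item[(b)] $\pi_y:=\{\varphi(\bar x,\bar a_{y\cap\alpha,\alpha}):\alpha\in y\}$ is consistent.
\end{enumerate}
(Order the indices $(y,\alpha)$ by end-extension of $y\cup\{\alpha\}$. Indices with the same $y$ have the same predecessors. So any finite set of indices embeds in ${}^{<\omega}\omega$, preserving order and sending indices with the same $y$ to siblings.) By Theorem \ref{t:keisler}, we may assume this model is $M$.

For each $\alpha<\lambda$, list $[\alpha]^{<\sigma}$ as $\langle y_{\alpha,\epsilon}:\epsilon<\mu\rangle$, allowing repetitions. For small $y\subseteq\lambda$, choose $f_y\in Q$ with domain $y$ such that $y_{\alpha,f_y(\alpha)}=y\cap\alpha$. Let $\xi$ be given by Lemma \ref{l:q} for this family, and let $\dot y_\alpha$ name $y_{\alpha,\dot g_\xi(\alpha)}$. For each $\alpha$ there is $\bar b_\alpha$ from $M^\lambda$ such that $\bar b_\alpha/\dot U=\bar a_{\dot y_\alpha,\alpha}$ is forced. To see this, apply Lemma \ref{l:U} to the formulas $\bar v=\bar a_{y,\alpha}$, $y\in[\alpha]^{<\sigma}$, with $\dot X$ selecting the one where $y=\dot y_\alpha$.

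If $\xi\in z$, then $q_z$ forces $\dot y_\alpha=z\cap\alpha$ for all $\alpha\in z\cap\lambda$, and therefore
\begin{equation}\label{e:path}
q_z\Vdash\{\varphi(\bar x,\bar b_\alpha/\dot U):\alpha\in z\cap\lambda\}=\pi_{z\cap\lambda}.
\end{equation}
By (b), Claim \ref{c:transfer} and fineness, $p=\{\varphi(\bar x,\bar b_\alpha/\de):\alpha<\lambda\}$ is finitely satisfiable. Suppose that $\bar c/\de$ realizes $p$. Let $\dot{\mathcal Y}$ name the set of small $y\subseteq\lambda$ such that $\bar c/\dot U$ realizes $\pi_y$. By \eqref{e:path} and Claim \ref{c:transfer} for the tuples $\bar c\,\bar b_\alpha$,
\begin{equation}\label{e:inY}
q_z\Vdash z\cap\lambda\in\dot{\mathcal Y}\qquad\text{for almost all }z.
\end{equation}

Work for a moment in $V[G]$. Given a proper initial segment of a member of $\mathcal Y$, (a) leaves fewer than $k$ possibilities for the next element. So each member of $\mathcal Y$ is determined by a sequence in ${}^{<\sigma}k$. Hence $\bigcup\mathcal Y$ has size $\le|\mu|$, and is bounded in $\lambda$.

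In $V$, the chain condition leaves at most $\mu$ possible values for the supremum of $\bigcup\dot{\mathcal Y}$. So some $\beta<\lambda$ is forced not to lie in $\bigcup\dot{\mathcal Y}$. But almost all $z$ contain $\beta$, contradicting \eqref{e:inY}. Thus $p$ is omitted.
\end{proof}

\section{Ultrapower types in simple theories}\label{s:simple}

\begin{theorem}\label{t:sat}
If $\Th(M)$ is simple, then $M^\lambda/\de$ is $\lambda^+$-saturated.
\end{theorem}

\begin{proof}
We may assume $M$ is infinite. Let $p=\{\varphi_\alpha(x,\bar a_\alpha/\de):\alpha<\lambda\}$ be a complete type over a subset of $M^\lambda/\de$ of size $\le\lambda$. By local character, there is a small $w\subseteq\lambda$ such that $p$ does not fork over $\langle\bar a_\alpha/\de:\alpha\in w\rangle$.

Work in $V[G]$, where Context \ref{c:code} holds by Observation \ref{o:abs} and Fact \ref{f:force}. Take $N\preceq M^\lambda/U$ of size $\le\lambda$ containing all the $\bar a_\alpha/U$. Let $C$ be the set of entries of the $\bar a_\alpha/U$ with $\alpha\in w$. Let $g\mapsto p_g$ be given by Lemma \ref{l:code} for $N$ and $C$. For small $y\subseteq\lambda$, put
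\[ r_y=\{\varphi_\alpha(x,\bar a_\alpha/U):\alpha\in y\}. \]
Let $f_y$ be a code for $r_y$ if $r_y$ does not fork over $C$, and let $f_y=\emptyset$ otherwise. By Fact \ref{f:force}, $f_y\in Q$.

Back in $V$, fix names for these objects. Let $\xi$ be given by Lemma \ref{l:q} for the family $\langle\dot f_y\rangle$, and let $\dot X$ name
\[ \{\alpha<\lambda:\varphi_\alpha(x,\bar a_\alpha/U)\in p_{g_\xi}\}. \]
The type $p_{g_\xi}$ is forced to be consistent. So Lemma \ref{l:U} gives $c\in M^\lambda$ such that it is forced that $\varphi_\alpha(c/\dot U,\bar a_\alpha/\dot U)$ holds for all $\alpha\in\dot X$.

Almost all $z$ contain $w\cup\{\xi\}$ and satisfy the conclusion of Claim \ref{c:transfer}. Fix such a $z$, and let $y=z\cap\lambda$. By the choice of $w$ and Observation \ref{o:abs}, $q_z$ forces that $\dot r_y$ does not fork over $\dot C$, and hence that $\dot f_y$ is a code for $\dot r_y$. It also forces $\dot f_y\subseteq\dot g_\xi$. Therefore $q_z\Vdash y\subseteq\dot X$.

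Each $\alpha<\lambda$ belongs to almost all $z$. So almost all $q_z$ force $\varphi_\alpha(c/\dot U,\bar a_\alpha/\dot U)$, which means that $\{t:M\models\varphi_\alpha(c(t),\bar a_\alpha(t))\}\in\de$. Thus $c/\de$ realizes $p$.
\end{proof}

\section{The ultrapower characterization}\label{s:main}

\begin{theorem}[Malliaris and Shelah \cite{MS16}]\label{t:main}
Let $\sigma$ be an uncountable supercompact cardinal, $\sigma\le\mu=\mu^{<\sigma}$, and $\lambda=\mu^+$. There is a regular ultrafilter $\de$ on $\lambda$ such that, for every model $M$ in a signature of size $<\sigma$, the ultrapower $M^\lambda/\de$ is $\lambda^+$-saturated if and only if $\Th(M)$ is simple.
\end{theorem}

\begin{proof}
Take $\de$ from Definition \ref{d:D}, and apply Claim \ref{c:reg} and Theorems \ref{t:nonsat} and \ref{t:sat}.
\end{proof}

\begin{concl}\label{c:order}
If there is an uncountable supercompact cardinal, then the countable simple theories form an initial segment of Keisler's order.
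\end{concl}

\begin{proof}
Apply Theorem \ref{t:main} with $\mu=\sigma$. If $T$ is simple and $T'\trianglelefteq T$, then $\de$ saturates $T$, hence also $T'$. So $T'$ is simple.
\end{proof}

\section{A further question}

Malliaris and Shelah \cite{MS16} raise the possibility of removing the large cardinal. The present proof does not do so. It uses completeness and normality of $\ee$ in Claim \ref{c:transfer}, to carry nonforking from $M^\lambda/\de$ to the generic ultrapower.

\begin{qst}
Is Conclusion \ref{c:order} provable in ZFC alone?
\end{qst}

\end{document}
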